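# A short proof of the classification of finite Eulerian binomial posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidkhori proved that a finite Eulerian binomial poset of rank at least 4 is a Boolean lattice, a butterfly poset or, in odd rank, several copies of one of these glued at the top and bottom. We give a one-page proof from the definitions, consisting of one lemma about a graph and one inequality. The same method gives short proofs of her results on triangular and Sheffer posets. One of the Sheffer statements turns out to need a correction, which we supply.

## 1. Introduction

Unless stated otherwise, posets are finite and graded, with a bottom $\hat0$ and a top $\hat1$. A *$j$-interval* is an interval of rank $j$. A poset is *Eulerian* if every interval of positive rank has as many elements of even rank as of odd rank. In particular, its 2-intervals have exactly two middle elements. A poset is *binomial* if all $j$-intervals have the same number $B(j)$ of maximal chains.

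We use the following posets.

- $B_n$ is the Boolean lattice of rank $n$. It has $n!$ maximal chains.
- $T_n$ is the *butterfly*. It has two elements in each of the ranks $1,\dots,n-1$, and any two elements of different ranks are comparable. It has $2^{n-1}$ maximal chains.
- $P_q$, for $q\ge2$, is the face poset of a $q$-gon. Thus $P_2=T_3$ and $P_3=B_3$.

All of these are Eulerian. The intervals of $B_n$ are Boolean, and those of $T_n$ are butterflies.

The *proper part* of $P$ is $P\setminus\{\hat0,\hat1\}$. For posets of equal rank, $P\boxplus Q$ is obtained by identifying the two bottoms and identifying the two tops. Its proper part is the disjoint union of the two proper parts. We write $kP$ for $P\boxplus\dots\boxplus P$ with $k\ge1$ summands.

**Theorem 1** (Bidkhori [1, Lemma 3.6, Theorems 3.11 and 3.12]). *Up to isomorphism, the Eulerian binomial posets of rank $n\ge3$ are exactly:*

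1. *$P_{q_1}\boxplus\dots\boxplus P_{q_r}$ with all $q_i\ge2$, if $n=3$;*
2. *$B_n$ and $T_n$, if $n\ge4$ is even;*
3. *$kB_n$ and $kT_n$ with $k\ge1$, if $n\ge5$ is odd.*

### Previous work

Ehrenborg and Readdy [2] proved that in an Eulerian binomial poset with an infinite chain, either all intervals are Boolean or all are butterflies. Bidkhori [1] settled the finite case. Hers is the only proof of Theorem 1 that we know. Our numbering and comparisons refer to the arXiv version of [1]. The proof there has three stages.

1. In even rank it determines the numbers $B(j)$ by the method of [2]. The two families need separate estimates, and a spurious numerical solution needs a further combinatorial argument.
2. It identifies the poset from these numbers, using two recognition results of [2].
3. In odd rank it adds a long analysis of how the sets of atoms below different coatoms intersect, and then applies the recognition results again.

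A related theorem of Stanley [4, Lemma 8] says that a graded poset of rank at least 3 is Boolean if its 3-intervals are Boolean and its intervals of rank at least 4 have connected proper parts. Farley and Schmidt [3] extended it to distributive lattices. Bidkhori remarks [1, §6] that Stanley's theorem might give other proofs of her results, but does not give one there.

### What is new

We put structure before arithmetic. Lemma 2 below reads the whole poset off the graph formed by its elements of ranks 1 and 2. The lemma holds in both parities, and it replaces stages 2 and 3. It also shows inductively that $B(n-1)$ is a *multiple* of its expected value. Stage 1 then reduces to a single factor-of-two bound, the same for both families, with no spurious solution.

**Section 2 is the entire proof of Theorem 1, and it uses no outside result.** In particular it does not assume Stanley's theorem. That theorem follows at once from the Boolean half of Lemma 2, by induction on the rank.

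Two ideas are borrowed. The use of the Euler relation in rank 4, and its comparison with that of a model poset in higher rank, come from [2] (see Lemma 2.12 there). The Boolean half of Lemma 2 imitates the classical argument that a simple polytope with triangular 2-faces is a simplex.

Sections 3 and 4 apply the method to the other classification results of [1]. They also show that [1, Theorem 4.17] omits exactly three posets in each even rank $n\ge6$.

## 2. Proof of Theorem 1

Let $X$ stand for one of the letters $B$, $T$. Call the elements of rank 1 *vertices* and those of rank 2 *edges*. In all our posets an edge lies above exactly two vertices. So vertices and edges form a graph, possibly with multiple edges. Let $V(x)$ be the set of vertices $v\le x$.

**Lemma 2.** *Let $P$ have rank $n\ge4$. If every $j$-interval of $P$ with $j<n$ is isomorphic to $X_j$, then $P\cong kX_n$ for some $k$.*

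*Proof.* Let $v$ be a vertex. Since $[v,\hat1]\cong X_{n-1}$, any two edges at $v$ lie below a common element $z$ of rank 3. Since $n\ge4$, we have $[\hat0,z]\cong X_3$.

*Case $X=T$.* Here $[\hat0,z]$ is a digon, so all edges at $v$ have the same two ends $v,v'$. Thus the vertices are matched in pairs. An element $x$ with $v<x<\hat1$ lies above an edge at $v$ and above only two vertices, so $V(x)=\{v,v'\}$. Hence the proper part of $P$ is the disjoint union, over the pairs, of the posets $\{v,v'\}\cup(v,\hat1)$. Each of these is the proper part of $T_n$.

*Case $X=B$.* Here $[\hat0,z]$ is a triangle, so two different edges at $v$ lead to different, adjacent vertices. There are $n-1$ edges at each vertex, so the graph is a disjoint union of complete graphs on $n$ vertices. Let $K$ be the vertex set of the one containing $v$.

If $v\le x<\hat1$, then $[\hat0,x]$ is Boolean. So $V(x)$ consists of $v$ and the other ends of the edges at $v$ that are $\le x$. Also $[v,\hat1]$ is the Boolean lattice on the set of edges at $v$. Therefore $V$ maps $[v,\hat1)$ isomorphically onto the poset of proper subsets of $K$ containing $v$.

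This holds for every $v$. So $V$ maps the proper part of $P$ onto the poset of nonempty proper subsets of the components, which is the proper part of $kB_n$. It is an isomorphism, because $V(x)\subseteq V(y)$ puts $x$ and $y$ in a common $[v,\hat1)$, where it implies $x\le y$. ∎

*Proof of Theorem 1.* The listed posets are binomial, since their proper intervals are those of their summands. They are Eulerian because, in odd rank, the Euler relation says that the proper part has equally many elements of each parity, and disjoint union preserves this.

Conversely, let $P$ be Eulerian and binomial of rank $n$. If $n=3$, the Hasse diagram of the proper part is bipartite and 2-regular. It is therefore a disjoint union of even cycles, which gives part 1.

In general an $m$-interval has $B(m)/(B(j)B(m-j))$ elements of rank $j$, so

$$\sum_{j=0}^{m}\frac{(-1)^j}{B(j)B(m-j)}=0\qquad(1\le m\le n).\tag{1}$$

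Let $n\ge4$. For $m=4$, relation (1) reads $1/B(3)-1/B(4)=1/8$, so $B(3)<8$. By part 1, there is an $X\in\{B,T\}$ such that every 3-interval is $X_3$. It remains to prove the following claim.

> An Eulerian binomial poset of rank $n\ge2$ whose 3-intervals are all $X_3$ is isomorphic to some $kX_n$, with $k=1$ if $n$ is even.

We use induction on $n$. The cases $n=2,3$ are trivial, so let $n\ge4$.

If $n$ is odd, all $(n-1)$-intervals are $X_{n-1}$ by induction. Every proper interval lies in one of them, so Lemma 2 applies.

If $n$ is even, let $b(j)$ be the number of maximal chains of $X_j$. By induction, all $(n-2)$-intervals are $X_{n-2}$, so $B(j)=b(j)$ for $j\le n-2$. Also by induction, all $(n-1)$-intervals are $kX_{n-1}$, where $k=B(n-1)/b(n-1)$. Write (1) with $m=n$ for both $P$ and $X_n$. The terms with $2\le j\le n-2$ agree, and $b(n)\ge2b(n-1)$, so

$$\frac1{k\,b(n-1)}-\frac1{B(n)}\;=\;\frac1{b(n-1)}-\frac1{b(n)}\;\ge\;\frac1{2\,b(n-1)}.$$

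Hence $k<2$. So $k=1$, and then $B(n)=b(n)$. By Lemma 2, $P$ is a sum of copies of $X_n$. Since $B(n)=b(n)$, there is only one copy. ∎

## 3. Triangular posets

A poset is *triangular* if the number $N(i,j)$ of maximal chains in $[x,y]$ depends only on the ranks $i,j$ of $x,y$. Its Euler relation in rank $n$ reads

$$\sum_{j=0}^n\frac{(-1)^j}{N(0,j)\,N(j,n)}=0.\tag{2}$$

**Theorem 3** ([1, Theorem 5.1]). *An Eulerian triangular poset of rank $n\ge2$ whose 3-intervals all have six maximal chains is isomorphic to some $kB_n$, with $k=1$ if $n$ is even.*

*Proof.* The 3-intervals are $B_3$. Repeat the induction above with $X=B$. Only the inequality for even $n\ge4$ changes. By induction, the lower $(n-1)$-intervals are $kB_{n-1}$ and the upper ones are $lB_{n-1}$. Comparing (2) for $P$ and for $B_n$, and multiplying by $(n-1)!$, gives

$$\frac1k+\frac1l-\frac{2(n-1)!}{N(0,n)}=2-\frac2n\ge\frac32 .$$

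So $k=l=1$ and $N(0,n)=n!$. Lemma 2 gives $P\cong B_n$. ∎

## 4. Sheffer posets

A poset is *Sheffer* if all $j$-intervals $[\hat0,y]$ have the same number $D(j)$ of maximal chains, and all $j$-intervals $[x,y]$ with $x\ne\hat0$ have the same number $B(j)$. Eulerian posets of rank 3 are binomial, so we start at rank 4.

Let $\Sigma Q$ be obtained from $Q$ by replacing its top by two incomparable copies and adding a new top. Define $\Sigma^*Q$ dually, at the bottom.

### Three exceptional posets

Let $n\ge6$ be even, and put $S_n=\Sigma^{n-3}B_3$. This Eulerian poset has rank sizes $1,3,3,2,\dots,2,1$, and its intervals avoiding $\hat0$ are butterflies.

Let $G$ be a loopless cubic multigraph on four nodes. There are three of these: $K_4$, a 4-cycle with two opposite edges doubled, and two disjoint triple edges. For each node take a copy of $S_n$, and label its three vertices by the three edges of $G$ at that node. Identify all bottoms, identify all tops, and identify vertices with equal labels. Call the result $E_n(G)$.

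Its intervals $[v,\hat1]$ above vertices are $2T_{n-1}$. Its other proper intervals are the same as in $S_n$. Its rank sizes are $1,6,12,8,\dots,8,1$, with $n-3$ eights, and their alternating sum is zero. So $E_n(G)$ is an Eulerian Sheffer poset with $B(j)=2^{j-1}$ for $1\le j\le n-2$ and $B(n-1)=2\cdot2^{n-2}$.

According to [1, Theorem 4.17], such a poset should be $\Sigma^*(2T_{n-1})$. But that poset has two vertices, and $E_n(G)$ has six. Part (f) below is the corrected statement.

### The classification

**Theorem 4.** *Let $P$ be an Eulerian Sheffer poset of rank $n\ge4$. Then $B(3)=2p$ and $D(3)=2q$ for integers $p,q\ge2$ with*

$$(p-2)(q-2)<4,\qquad D(4)=\frac{8pq}{4-(p-2)(q-2)}.$$

*Now let $n\ge5$. Then $p\in\{2,3\}$, and the intervals $[v,\hat1]$ above vertices are all $\alpha T_{n-1}$ (if $p=2$) or all $\alpha B_{n-1}$ (if $p=3$), with $\alpha=1$ if $n$ is odd. Moreover:*

- **(a)** *If $(p,q)=(3,2)$, then $P\cong\Sigma^*(\alpha B_{n-1})$ for even $n$, and $P\cong k(\Sigma^*B_{n-1})$ for odd $n$.*
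- **(b)** *If $(p,q)=(3,3)$, then $P\cong kB_n$, with $k=1$ for even $n$.*
- **(c)** *If $(p,q)=(3,4)$ and $n$ is even, then $B(j)=j!$ and $D(j)=2^{j-1}(j-1)!$, as for the face lattice of a cube.*
- **(d)** *If $(p,q)=(3,5)$, then $n=5$.*
- **(e)** *If $p=2$ and $\alpha=1$, then $P\cong\Sigma Q_1\boxplus\dots\boxplus\Sigma Q_k$, where the $Q_i$ are lower intervals of rank $n-1$, and $k=1$ for even $n$. This also holds for $n=4$.*
- **(f)** *If $p=2$ and $\alpha\ge2$, then either $P\cong\Sigma^*(\alpha T_{n-1})$, or $\alpha=2$ and $P$ is one of the three posets $E_n(G)$.*

In case (e), [1] refers to the description in [2]. Our statement is a recursive form of it: it applies again to each $Q_i$, down to rank 3.

Call the elements of rank $n-1$ *facets* and those of rank $n-2$ *ridges*. Each ridge lies in exactly two facets. We need the butterfly half of Lemma 2 in slightly greater generality.

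**Lemma 5.** *Let $P$ be Eulerian of rank at least 4. Suppose that every facet has exactly two vertices, and that any two edges with a common vertex lie in a common facet. Then $P\cong\Sigma^*[v_1,\hat1]\boxplus\dots\boxplus\Sigma^*[v_k,\hat1]$ for some vertices $v_i$.*

*Proof.* All edges at $v$ have the same ends $v,v'$. As before, $V(x)=\{v,v'\}$ whenever $v<x<\hat1$. So the proper part of $P$ is the disjoint union of the posets $\{v,v'\}\cup(v,\hat1)$. ∎

*Proof of Theorem 4.* Part 1 of Theorem 1 gives $p,q\ge2$. For a lower 4-interval, (2) reads
$$\frac2{D(4)}=\frac1{2p}+\frac1{2q}-\frac14,$$
which gives the first assertion. The assertion about $[v,\hat1]$ is Theorem 1 applied to that interval. Part (b) is a case of Theorem 3. In the inductions below we also allow $n=4$ with $p\in\{2,3\}$, and then $\alpha=1$.

Call an element of rank $j+1$ a *$j$-face*, and let $w_j=D(j+1)/B(j)$ be its number of vertices. The $w_j$ are nondecreasing, with $w_1=2$ and $w_2=q$. If $p=3$, then $w_3=4q/(6-q)$.

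When $n$ is even, write $n=d+2$. Then facets are $d$-faces, and $P$ has $w_{d+1}$ vertices. For $1\le j\le d$, each vertex lies in $g_j$ of the $j$-faces, where $g_j=\alpha\binom{d+1}{j}$ if $p=3$, and $g_j=2\alpha$ if $p=2$. So the number of $j$-faces is $g_jw_{d+1}/w_j$, and the Euler relation becomes

$$1-\frac2{w_{d+1}}=\sum_{j=1}^d(-1)^{j-1}\frac{g_j}{w_j}.\tag{3}$$

We repeatedly use that the left side is less than 1.

**(a)** We use induction on $n$. An Eulerian poset with just two vertices is $\Sigma^*[v,\hat1]$. This settles $n=4$, where $w_3=2$. For odd $n$, the facets have two vertices by induction, and Lemma 5 applies.

For even $n\ge6$, induction gives $w_1=\dots=w_{d-1}=2$ and shows that $w_d$ is even. By the binomial theorem, (3) becomes
$$1-\frac2{w_{d+1}}=\alpha(d+1)\Big(\frac12-\frac1{w_d}\Big).$$
If $w_d\ge4$, the right side is at least $5/4$. So $w_d=2$, and then $w_{d+1}=2$.

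**(c)** We show by induction on even $n$ that $\alpha=1$ and $w_j=2^j$ for all $j$. This holds for $n=4$. For $d\ge4$, induction gives $w_j=2^j$ for $j<d$. By the binomial theorem, (3) becomes
$$1-\frac2{w_{d+1}}=\alpha\Big(1+\frac d{2^d}-\frac{d+1}{w_d}\Big).$$
Since $w_d\ge2^{d-1}$, the bracket is at least $1-(d+2)/2^d>1/2$. So $\alpha=1$.

Let $a=(d+1)w_{d+1}/w_d$ be the number of facets. Let $c=dw_d/2^{d-1}\ge d$ be the number of ridges in a facet $F$. The last equation becomes

$$a\,(2d+2-c)=4(d+1).\tag{4}$$

Hence $c\le2d+1$. It suffices to show $c=2d$, since this gives $w_d=2^d$ and $w_{d+1}=2^{d+1}$. We condense the vertex counts of [1, Lemmas 4.7–4.10], using the following observation.

> (∗) If distinct elements $x,x'$ of rank at least 2 are covered by $y$, then $V(x)\cap V(x')$ is the disjoint union of the sets $V(z)$, where $z$ runs over the elements covered by both $x$ and $x'$.

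Indeed, for each common vertex $v$, the Boolean lattice $[v,y]$ contains exactly one such $z$.

Suppose $c<2d$. Then $w_d<2w_{d-1}$, so any two ridges of $F$ share a vertex. By (∗), their second facets are all distinct, so $a\ge c+1$. The numbers $c+1$ and $2d+2-c$ are at least 3 and have sum $2d+3$. Their product is therefore at least $6d>4(d+1)$, contradicting (4).

Suppose $c=2d+1$. A ridge $R$ of $F$ covers $(d-1)w_{d-1}/w_{d-2}=2d-2$ elements, and each of these lies in just one other ridge of $F$. By (∗), some ridge $R'$ of $F$ shares no vertex with $R$. Exactly $w_d-2^d=2^{d-1}/d$ vertices of $F$ lie in neither. Choose a ridge $R''$ of $F$ through one of them. By (∗), the number of vertices of $R''$ outside $R$ and $R'$ is a positive multiple of $2^{d-2}$. This is impossible, since $2^{d-2}>2^{d-1}/d$.

**(d)** Here $(w_1,w_2,w_3)=(2,5,20)$. If $n\ge6$, we may pass to a lower interval and assume $n=6$. Then (3) reads $1-2/w_5=\alpha(1-5/w_4)$. Since $w_4\ge20$, we get $\alpha=1$. But then $w_5=2w_4/5<w_4$, which is impossible.

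**(e)** First let $p=2$ and let $n$ be even, with any $\alpha$. The lower intervals of rank $d$ have $\alpha=1$, so (3) gives
$$\sum_{j=1}^{d-2}(-1)^{j-1}\frac2{w_j}=1-\frac2{w_{d-1}}.$$
For $d=2$ both sides are zero. Substituting this into (3) for $P$ gives

$$1-\frac2{w_{d+1}}=\alpha\Big(1-\frac2{w_d}\Big).\tag{5}$$

Now let $\alpha=1$. For even $n$, (5) gives $w_{d+1}=w_d$. So $P$ has exactly two facets, and $P\cong\Sigma[\hat0,F]$ for either facet $F$. For odd $n$, the same equality, applied to a facet, shows that each of its ridges contains all its vertices. Also every vertex lies in exactly two facets. So Lemma 5 applies to the dual of $P$.

**(f)** Here $n$ is even, and (5) forces $w_d<4$. If $w_d=2$, then $w_{d+1}=2$, so $P\cong\Sigma^*(\alpha T_{n-1})$.

Otherwise $w_d=3$. Then (5) gives $\alpha=2$ and $w_{d+1}=6$, so there are eight facets. By (e), each facet $F$ is built from polygons by the operations $\Sigma$ and $\boxplus$. It has three vertices and every summand has at least two, so no nontrivial sum occurs. Hence $[\hat0,F]\cong\Sigma^{n-4}B_3$.

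The two ridges of $F$ contain a common edge $e$, and $[e,\hat1]$ is a butterfly. So they have the same second facet $F'$. Thus the facets fall into four pairs, and each pair gives a copy $[\hat0,F]\cup\{F',\hat1\}$ of $S_n$. An element of rank between 2 and $n-2$ lies in two facets, and hence in one copy. A vertex lies in four facets, and hence in two copies. Therefore $P\cong E_n(G)$, where the nodes of $G$ are the four copies and its edges are the six vertices of $P$. ∎

As in [1], we do not classify the Sheffer posets with $(p,q)=(3,4)$ of odd rank, or those with $(p,q)=(3,5)$ of rank 5.
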